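\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tait}{\operatorname{Tait}}
\newcommand{\qdim}{\operatorname{dim}_q}
\newcommand{\ev}[1]{\langle #1 \rangle}
\newcommand{\pairing}[2]{\langle #1, #2 \rangle}

\title{On Kronheimer and Mrowka's foam theory for Tait colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kronheimer and Mrowka proposed a combinatorial functor $J^\flat$ on planar trivalent graphs as part of their approach to the four color theorem, and asked whether its dimension is always the number of Tait colorings. We prove that it isn't. The dodecahedron has $60$ Tait colorings, and its $J^\flat$ has dimension $58$, the value suggested by Boozer's computer experiments. Our proof uses no computer.

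We also show that Khovanov and Robert's equivariant state spaces need not be free, that they aren't multiplicative under disjoint union, and that $\dim J^\flat$ can be an arbitrarily small fraction of the number of colorings.

Finally, we repair the theory. For every planar graph the \emph{dual} of the state space is free and self-dual, and these duals give a monoidal theory of exactly the expected dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kronheimer and Mrowka constructed an instanton homology $J^\sharp$ for trivalent graphs (`webs') in \cite{KM1}, with values in vector spaces over the field $\F$ of two elements. They proved that it is nonzero on bridgeless planar webs, and conjectured that for a planar web $\Gamma$ its dimension is $\Tait(\Gamma)$, the number of proper $3$-colorings of the edges. The conjecture would give a new proof of the four color theorem.

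In \cite[\S 8.3]{KM1} they also proposed a combinatorial replacement $J^\flat$, built from the singular surfaces (`foams') which a web bounds, and asked whether its dimension is $\Tait(\Gamma)$. Khovanov and Robert \cite{KR} proved that $J^\flat$ is well defined and that
$$\dim J^\flat(\Gamma) \leq \Tait(\Gamma).$$
They did this by introducing a graded module $\ev{\Gamma}$ over a ring of symmetric polynomials. They left open whether $\ev{\Gamma}$ is always free, and whether it takes disjoint unions to tensor products.

All of these questions have positive answers for webs which can be dismantled by removing circles, bigons, triangles and squares. The smallest connected web with none of these is the dodecahedron $D$. Boozer \cite{B1} generated a large number of foams by computer, and the rank he found never rose above $58$, although $\Tait(D)=60$. To go further one needs an upper bound, that is, a property shared by \emph{all} the foams which $D$ bounds. We'll find one, and prove (Theorem \ref{thm:dodecahedron}) that
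$$\qdim J^\flat(D) = 9q^{-3} + 20q^{-1} + 20q + 9q^3.$$
So the answer to Kronheimer and Mrowka's question is no. Both of Khovanov and Robert's questions have negative answers too (Corollary \ref{cor:answers}). There isn't even a constant $c>0$ with $\dim J^\flat \geq c \Tait$ (Theorem \ref{thm:many}).

Our approach resembles Morrison and Nieh's treatment \cite{MN} of Khovanov's oriented $\mathfrak{su}_3$ foams \cite{Kh}. They control spaces of foams with two tools. One is simplification by local relations, in particular cutting every sheet next to every seam. The other is the pairing given by gluing, together with the freedom to bend a boundary from the floor to the ceiling. We'll use similar tools on unoriented foams, where a web need not have any face which can be removed. In \S\ref{sec:simplifying}, local relations reduce any foam to a finite combinatorial object, which we call a pattern. In \S\ref{sec:calculations} we list the patterns of lowest degree on the dodecahedron. Each is compatible with exactly two colorings, up to renaming the colors, and this parity is the obstruction.

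The pairing is the subject of \S\ref{sec:nondegeneracy}. We show that for every planar web it is perfect outside a locus of codimension two. As a result the dual of $\ev{\Gamma}$ has all the properties which were hoped for in $\ev{\Gamma}$ itself (Theorem \ref{thm:corrected}). We obtain a monoidal functor $J^\natural$ to graded vector spaces, agreeing with $J^\flat$ on closed foams, for which
$$\dim J^\natural(\Gamma) = \Tait(\Gamma) \qquad \text{for every planar web $\Gamma$.}$$
The space $J^\flat(\Gamma)$ is a subquotient of $J^\natural(\Gamma)$.

Nothing here decides the conjecture about $J^\sharp$, and no gauge theory is needed to read the paper. Appendix \ref{sec:comparison} compares our constructions with earlier ones in more detail.

\section{Preliminaries}

\subsection{Foams, or, ``What does a planar graph bound?''}
A \emph{web} is a finite unoriented trivalent graph $\Gamma$ in the plane, possibly including circles without vertices. A \emph{Tait coloring} $t$ gives each edge one of the colors $1,2,3$, with all three present at each vertex. The edges colored $i$ or $j$ form a collection of circles $\Gamma_{ij}(t)$, and we write $b_{ij}(t)$ for the number of these.

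A Tait coloring gives each vertex a \emph{sign}, according to whether the colors $1,2,3$ appear clockwise or anticlockwise. We'll often use the following observation. The two ends of an edge have opposite signs exactly when the two edges flanking it along a face have the same color.

A \emph{foam} is a compact piecewise linear $2$-complex properly embedded in $\Real^2 \times [0,1]$, which near each interior point is the cone on a circle, on a theta graph, or on the complete graph $K_4$. Points of these three types make up the \emph{facets}, the \emph{seams} and the \emph{nodes}. Near the floor and the ceiling a foam is the product of a web with an interval. Facets may carry dots. We say that $U$ \emph{fills} $\Gamma$ if it is a foam from the empty web to $\Gamma$. When convenient we'll think of $U$ as lying in a ball, with $\Gamma$ on the boundary sphere.

A \emph{coloring} $c$ of a foam $U$ colors the facets so that all three colors meet along each seam. The closure $U_{ij}(c)$ of the facets colored $i$ or $j$ is then a surface, containing every seam and node. It is properly embedded, and hence orientable. The \emph{degree} of $U$ is
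$$\deg U = 2\,\#\{\text{dots}\} - \sum_{i<j} \chi(U_{ij}(c)).$$
This doesn't depend on $c$, because each facet lies in two of the three surfaces and each seam or node lies in all three. Foams with no colorings will always count as zero.

\subsection{The state spaces}
Khovanov and Robert, adapting a formula of Robert and Wagner \cite{RW}, evaluate a closed foam $U$ as
\begin{equation}\label{eq:evaluation}
\ev{U} = \sum_c \frac{\prod_{\text{facets } f} X_{c(f)}^{\operatorname{dots}(f)}}{\prod_{i<j} (X_i+X_j)^{\chi(U_{ij}(c))/2}} \in \F(X_1,X_2,X_3).
\end{equation}
With $\deg X_i = 2$, this is homogeneous of degree $\deg U$.

\begin{thm}[Khovanov--Robert \cite{KR}]\label{thm:KR}
The evaluation of a closed foam lies in $\F[E_1,E_2,E_3]$, where the $E_i$ are the elementary symmetric polynomials in the $X_i$.
\end{thm}

If $U$ and $V$ both fill $\Gamma$, let $\pairing{U}{V}$ be the evaluation of $U$ glued to the mirror image of $V$. The module $\ev{\Gamma}$ is the free $\F[E_1,E_2,E_3]$-module on the foams filling $\Gamma$, modulo the kernel of this pairing. The space $J^\flat(\Gamma)$ is defined in the same way over $\F$, using only the constant term of the pairing. It is shown in \cite{KR} that this is the functor proposed in \cite{KM1}.

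One of the variables is redundant. Put $Y_i = X_i + E_1$. Then $Y_1+Y_2+Y_3=0$ and $Y_i+Y_j = X_i+X_j$, and the other two elementary symmetric polynomials in the $Y_i$ are $E_2+E_1^2$ and $E_3+E_1E_2$. Replacing each dot by `dot plus $E_1$' is an invertible change of generators. It replaces $X_i$ by $Y_i$ in \eqref{eq:evaluation}, and doesn't change constant terms. So from now on we set $E_1=0$, and write
$$S = \F[X_1,X_2,X_3]/(X_1+X_2+X_3), \qquad R = \F[E_2,E_3] \subset S, \qquad \m = (E_2,E_3) \subset R.$$
We write $M(\Gamma)$ for the state space defined over $R$. The original one is recovered by adjoining a variable: $\ev{\Gamma} \cong M(\Gamma) \otimes_\F \F[E_1]$.

Recall that $S$ is free over $R$, with basis $X_1^a X_2^b$ for $0 \leq a \leq 2$ and $0 \leq b \leq 1$. The divided difference operator
$$\partial(g) = \frac{\sum_{\sigma \in \mathfrak{S}_3} \sigma(g)}{\prod_{i<j}(X_i+X_j)}$$
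maps $S$ to $R$ and sends $X_1^2X_2$ to $1$, and the pairing $(g,h) \mapsto \partial(gh)$ is perfect.

\subsubsection{Foams as functions on colorings}
For $U$ filling $\Gamma$ and a Tait coloring $t$, define
\begin{equation}\label{eq:coordinates}
U(t) = \sum_{c \text{ extending } t} \; \prod_f X_{c(f)}^{\operatorname{dots}(f)} \prod_{i<j} (X_i+X_j)^{(b_{ij}(t) - \chi(U_{ij}(c)))/2}.
\end{equation}
The exponents are integers, since $U_{ij}(c)$ is orientable with $b_{ij}(t)$ boundary circles. Permuting the colors of $t$ permutes the variables in $U(t)$. Euler characteristics add when we glue along circles, so
\begin{equation}\label{eq:pairing}
\pairing{U}{V} = \sum_t \frac{U(t)\,V(t)}{\prod_{i<j}(X_i+X_j)^{b_{ij}(t)}}.
\end{equation}

\section{Simplifying foams}\label{sec:simplifying}

\subsection{Patterns}
In this section $\Gamma$ has no circles without vertices. We'll show that the function $t \mapsto U(t)$ is governed by a finite amount of data drawn on $\Gamma$ itself.

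\begin{defn}
A \emph{pattern} on $\Gamma$ is a partition of the vertices into \emph{blocks} of size two and four (`pairs' and `quadruples'), together with a perfect matching of the half-edges by \emph{joins}, such that
\begin{itemize}
\item in a pair, the three half-edges at one vertex are joined to the three at the other, and
\item in a quadruple, there is exactly one join between each two of the four vertices.
\end{itemize}
A Tait coloring \emph{fits} the pattern if joined half-edges have the same color. We further require the \emph{sign rule}: for every coloring which fits, the vertices of a pair have opposite signs, and the vertices of a quadruple all have the same sign.
\end{defn}

Following edges and joins alternately divides the edges of $\Gamma$ into \emph{cycles}. The length of a cycle is its number of edges. If $t$ fits, each cycle has a single color.

A pattern $P$ describes an abstract foam, not necessarily embedded. Each pair is connected by a seam, each quadruple is connected by four seams to a node, and each cycle bounds a disc, which runs along the seams as the joins direct. Suppose there are $p$ pairs and $r$ quadruples, and that $t$ fits, with $f_i$ cycles of color $i$. The surface colored $i$ and $j$ is built from $\Gamma_{ij}(t)$ by adding $p+4r$ arcs, $r$ points and $f_i+f_j$ discs, so its Euler characteristic is
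\begin{equation}\label{eq:chi}
\chi_{ij}(t) = f_i + f_j - p - 3r.
\end{equation}
This surface has no closed components, so $\chi_{ij}(t) \leq b_{ij}(t)$. We set
$$P(t) = \prod_{i<j} (X_i+X_j)^{(b_{ij}(t) - \chi_{ij}(t))/2}$$
if $t$ fits, and $P(t)=0$ otherwise. The surfaces needn't be orientable, so we take this in the polynomial ring $S^{1/2} = \F[X_1^{1/2},X_2^{1/2}]$, where every element of $S$ has a unique square root.

\begin{prop}[Reduction to patterns]\label{prop:reduction}
Let $U$ be a foam filling $\Gamma$, with at least one coloring. There are a pattern $P$ and a polynomial $g$ over $R$, with one variable for each edge $e$ of $\Gamma$, such that for all $t$
$$U(t) = g\big((X_{t(e)})_e\big)\, P(t).$$
In particular $U(t) \in S$.
\end{prop}

The proof needs two local relations.

\subsection{Local relations}

\begin{lem}[Cancelling nodes]\label{lem:nodes}
If a seam of $U$ connects two different nodes, there is a foam $U'$ with two fewer nodes such that $U'(t) = U(t)$ for all $t$. The colorings of $U'$ are in bijection with those of $U$.
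\end{lem}
\begin{proof}
Take a small ball around the seam and its two nodes, containing no dots. Its boundary meets $U$ in a prism: two triangles $a_1a_2a_3$ and $a_1'a_2'a_3'$, and three rungs $a_ia_i'$. In any Tait coloring of the prism, the edges $a_ia_j$ and $a_i'a_j'$ have the color of the remaining rung. Such a coloring extends uniquely over the ball, and the three bicolored surfaces in the ball are discs.

Now fill the prism differently. Push each rung into the ball to make a seam from $a_i$ to $a_i'$. Add a half-disc between each rung and its seam, and a rectangle between each two seams, with ends $a_ia_j$ and $a_i'a_j'$. Again every Tait coloring extends uniquely. Each bicolored surface is a chain of a half-disc, two rectangles and a half-disc, so it is again a disc. Replacing the first filling by the second therefore changes no term of \eqref{eq:coordinates}.
\end{proof}

Formula \eqref{eq:coordinates} makes sense for abstract foams too, if we allow square roots, and it is multiplicative under disjoint union.

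\begin{lem}[Neck cutting]\label{lem:neck}
Cut an abstract foam along a two-sided circle inside a facet, cap both sides with discs, and decorate with $x^2+xy+y^2+E_2$, where $x$ and $y$ stand for dots on the two caps. This doesn't change \eqref{eq:coordinates}.
\end{lem}
\begin{proof}
For $\{i,j,k\} = \{1,2,3\}$ we have $E_2 = X_i^2+X_iX_j+X_j^2$ in $S$. So the decoration vanishes when the caps have different colors. When both have color $i$, it equals $X_i^2+E_2 = (X_i+X_j)(X_i+X_k)$. This compensates exactly for the increase of $\chi(U_{ij})$ and $\chi(U_{ik})$ by $2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
By Lemma \ref{lem:nodes} we may assume that no seam connects two different nodes.

A coloring orients each seam, by the right hand rule. In a Tait coloring of $K_4$ all four vertices have the same sign, so the four seams at a node point all inwards or all outwards. Since $U$ has a coloring, no seam runs from a node to itself. Thus every node is connected by its four seams to four vertices of $\Gamma$, and the remaining seams are arcs between vertices of $\Gamma$, or circles. This gives the blocks, and the sheets running alongside the seams give the joins.

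Any Tait coloring which fits extends over a neighborhood of these seams and nodes, and so orients those seams. Whether a seam points towards or away from a vertex of $\Gamma$ is determined by the sign of that vertex. The sign rule follows, and we have a pattern $P$.

Since $U$ has a coloring, its facets are orientable, and the three sheets along a circular seam aren't permuted as we go around it. Apply Lemma \ref{lem:neck} to a curve parallel to each boundary circle of each facet. This leaves an $R$-linear combination of dotted copies of the disjoint union of
\begin{itemize}
\item the abstract foam of $P$,
\item a theta foam (three discs with a common boundary) for each circular seam, and
\item some closed orientable surfaces.
\end{itemize}
The closed pieces embed in $\Real^3$, so they contribute factors in $R$ by Theorem \ref{thm:KR}. A dot on a disc of $P$ contributes $X_{t(e)}$, for any edge $e$ in the corresponding cycle. This proves the formula. Finally $U(t)$ lies both in $S^{1/2}$ and in the fraction field of $S$, so it lies in $S$.
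\end{proof}

\section{Nondegeneracy}\label{sec:nondegeneracy}

The pairing on $M(\Gamma)$ has no kernel, by definition. In this section we measure how far it is from being perfect. Here $\Gamma$ is any web, $K$ is the fraction field of $R$, and
$$L(\Gamma) = \{x \in M(\Gamma) \otimes_R K \mid \pairing{x}{M(\Gamma)} \subset R\} \supset M(\Gamma)$$
is the dual lattice. Our goal is the following.

\begin{thm}\label{thm:corrected}
For every web $\Gamma$,
\begin{enumerate}
\item $L(\Gamma)$ is a free graded $R$-module of rank $\Tait(\Gamma)$, on which the pairing takes values in $R$ and is perfect;
\item $L(\Gamma)/M(\Gamma)$ is finite dimensional over $\F$.
\end{enumerate}
Moreover $L$ is a functor on the category of webs and foams, and disjoint union induces isomorphisms $L(\Gamma) \otimes_R L(\Gamma') \cong L(\Gamma \sqcup \Gamma')$.
\end{thm}

\subsection{Two colors at a time}
The key is that we can always make \emph{one} of the three bicolored surfaces as simple as possible, if we give up control of the other two. Call two Tait colorings \emph{related} if they give the color $3$ to the same edges. The colorings related to $t$ are obtained by swapping $1$ and $2$ on some of the circles of $\Gamma_{12}(t)$, so there are $2^{b_{12}(t)}$ of them.

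\begin{lem}\label{lem:discs}
Every Tait coloring $t$ extends to a coloring $c$ of some undotted foam $U$ filling $\Gamma$, for which $U_{12}(c)$ consists of $b_{12}(t)$ discs.
\end{lem}
\begin{proof}
The circles of $\Gamma_{12}(t)$ bound disjoint discs, which cut the ball into smaller balls. Fix one of the circles, and one of its two sides in the sphere. The vertices lying strictly on that side are even in number, since they lie on circles colored alternately $1$ and $2$. Each has one edge of color $3$. Hence an even number of half-edges of color $3$ leave our circle on that side. Connect the vertices at which they do so by disjoint arcs in the disc. Do this for both sides of every circle, making the two families of arcs in each disc transverse.

On the boundary of each smaller ball, the edges of color $3$ and the arcs chosen for the sides facing that ball form disjoint circles. Fill these with disjoint discs in the smaller ball, and color them $3$. The result is a foam, whose seams lie along the arcs and whose nodes are the crossings of arcs. The coloring $t$ extends over each of the original discs, by switching between $1$ and $2$ whenever we cross an arc.
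\end{proof}

\begin{lem}\label{lem:gram}
Let $\q$ be a prime of $S$ other than $(X_1,X_2)$. There are $\Tait(\Gamma)$ linear combinations of foams filling $\Gamma$, with coefficients in the local ring $S_\q$, whose Gram matrix is invertible over $S_\q$.
\end{lem}
\begin{proof}
At most one of the three forms $X_i+X_j$ lies in $\q$, so we may assume that $X_1+X_3$ and $X_2+X_3$ are units. The polynomial
$$\pi(x) = \frac{(x+X_1)(x+X_2)}{(X_3+X_1)(X_3+X_2)}$$
is $1$ at $X_3$, and $0$ at $X_1$ and $X_2$.

For each family of related colorings, take a colored foam as in Lemma \ref{lem:discs}, with $b$ discs, say. Reading $x$ as a dot, decorate each facet of color $3$ with $\pi(x)$, and every other facet with $1+\pi(x)$. The colorings which survive are those obtained by swapping $1$ and $2$ on some of the discs, and there is exactly one of these over each member of the family. In \eqref{eq:coordinates} the exponent of $X_1+X_2$ is zero. So we obtain a function which is a unit of $S_\q$ at each coloring in the family, and vanishes at all the others.

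Now add either no dot or one dot to a chosen facet in each disc. This gives $2^b$ elements. The matrix of their values on the family is a diagonal matrix of units times the $b$-th tensor power of
$$\begin{pmatrix} 1 & 1 \\ X_1 & X_2 \end{pmatrix},$$
and so has determinant a unit times $(X_1+X_2)^{b2^{b-1}}$. Each of the $2^b$ relevant denominators in \eqref{eq:pairing} is a unit times $(X_1+X_2)^b$. Therefore the Gram determinant of these elements is a unit. The entries of the Gram matrix lie in $S_\q$ by Theorem \ref{thm:KR}, and elements from different families are orthogonal.
\end{proof}

\begin{cor}\label{cor:rank}
The module $M(\Gamma)$ is finitely generated and torsion free, of rank $\Tait(\Gamma)$. An $R$-linear combination of foams is zero in $M(\Gamma)$ exactly when its function \eqref{eq:coordinates} is zero. For every prime $\p \neq \m$ of $R$, the pairing on $M(\Gamma)_\p$ is perfect.
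\end{cor}
\begin{proof}
By Lemma \ref{lem:gram}, the functions $U(t)$ span the space of all functions on Tait colorings, over the fraction field of $S$. The form \eqref{eq:pairing} on this space is nondegenerate. This gives the rank, and the second statement. Pairing with a maximal linearly independent set embeds $M(\Gamma)$ in $R^{\Tait(\Gamma)}$, so it is finitely generated and torsion free.

Choose a prime $\q$ of $S$ over $\p$. The ring $S_\q$ is faithfully flat over $R_\p$. The elements of Lemma \ref{lem:gram} span an orthogonal direct summand of $M(\Gamma) \otimes_R S_\q$. Its complement is torsion free of rank zero, and hence is zero. So the pairing is perfect over $S_\q$, and therefore over $R_\p$.
\end{proof}

\subsection{The corrected theory}

\begin{proof}[Proof of Theorem \ref{thm:corrected}]
Write $M=M(\Gamma)$ and $L = L(\Gamma) \cong \operatorname{Hom}_R(M,R)$. Dualizing a presentation of $M$ exhibits $L$ as the kernel of a map between finitely generated free modules. Since $R$ has global dimension two, $L$ is projective, and since it is graded, it is free. (This is why we removed $E_1$.)

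By Corollary \ref{cor:rank}, $L_\p = M_\p$ for all $\p \neq \m$. Thus $L/M$ is supported at $\m$, which proves (2). A free lattice is the intersection of its localizations at primes of height one. The lattice $L$ and its own dual lattice are both free, and both agree with $M$ at those primes. So they are equal, which proves (1).

A foam from $\Gamma$ to $\Gamma'$ induces a map $M(\Gamma) \to M(\Gamma')$, whose adjoint is induced by the mirror image foam. Hence its extension over $K$ carries $L(\Gamma)$ into $L(\Gamma')$.

Finally, the map $M(\Gamma) \otimes M(\Gamma') \to M(\Gamma \sqcup \Gamma')$ preserves pairings, and both sides have the same rank. At each $\p \neq \m$ both pairings are perfect, so the map is an isomorphism there. Thus $L(\Gamma) \otimes L(\Gamma')$ and $L(\Gamma \sqcup \Gamma')$ are free lattices in the same vector space which agree at all primes of height one, and they coincide.
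\end{proof}

\begin{defn}
$J^\natural(\Gamma) = L(\Gamma)/\m L(\Gamma)$.
\end{defn}

This is a monoidal functor to graded vector spaces over $\F$. The space $J^\natural(\Gamma)$ has dimension $\Tait(\Gamma)$, and carries a nondegenerate symmetric pairing of degree zero. If $\overline{M}$ denotes the image of $M(\Gamma)$ in $J^\natural(\Gamma)$, then straight from the definitions
\begin{equation}\label{eq:subquotient}
J^\flat(\Gamma) = \overline{M} \big/ \big(\overline{M} \cap \overline{M}^\perp\big).
\end{equation}

\begin{rem}
Khovanov and Robert give direct sum decompositions of $\ev{\Gamma}$ when $\Gamma$ has a circle, bigon, triangle or square face, and these pass to duals. So $\qdim J^\natural(\Gamma)$ extends Kuperberg's evaluation of bipartite webs \cite{Ku}, normalized as in \cite{MN}, to all webs. It has nonnegative coefficients, is symmetric under $q \mapsto q^{-1}$, and counts Tait colorings at $q=1$.
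\end{rem}

\subsection{... and when no correction is needed}
The three questions in the introduction turn out to be closely tied together. Write $\overline{\Gamma}$ for the mirror image of $\Gamma$.

\begin{prop}\label{prop:equivalent}
The following are equivalent.
\begin{enumerate}
\item $M(\Gamma) = L(\Gamma)$.
\item $\dim J^\flat(\Gamma) = \Tait(\Gamma)$.
\item $M(\Gamma)$ is free.
\item The map $M(\Gamma) \otimes M(\overline{\Gamma}) \to M(\Gamma \sqcup \overline{\Gamma})$ is onto.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{eq:subquotient}, (2) says that $\overline{M} = J^\natural(\Gamma)$, which is equivalent to (1) by the graded Nakayama lemma. If $M(\Gamma)$ is free then it equals $L(\Gamma)$, since the two agree at primes of height one. So (3) implies (1). By Theorem \ref{thm:corrected}, (1) implies (4).

Suppose (4) holds. Bend the cylinder $\Gamma \times [0,1]$ so that both ends are on the ceiling, and write the resulting element of $M(\Gamma \sqcup \overline{\Gamma})$ as $\sum_s U_s \otimes U_s'$. Given a foam $V$ filling $\Gamma$, rotate it upside down and use it to cap off $\overline{\Gamma}$. On the bent cylinder this produces $V$ again, up to isotopy. Hence $V = \sum_s \phi_s(V) U_s$, where $\phi_s$ is the pairing with a mirror image of $U_s'$. By the dual basis criterion $M(\Gamma)$ is projective, and so free.
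\end{proof}

\section{Calculations}\label{sec:calculations}

\subsection{The dodecahedron}
We'll label the vertices of $D$ using an inscribed cube. The corners of the cube form two tetrahedra $\{n_0,n_1,n_2,n_3\}$ and $\{s_0,s_1,s_2,s_3\}$, with $s_i$ antipodal to $n_i$. The other twelve vertices are labeled by ordered pairs $ij$ of distinct indices.

Throughout this section, $(i,j,k,l)$ denotes an \emph{even} permutation of $(0,1,2,3)$, so it is determined by $ij$. The vertex $ij$ is adjacent to $n_i$, $s_j$ and $kl$. Thus deleting the $n_i$ leaves the six paths
\begin{gather*}
s_1 - 01 - 23 - s_3, \qquad s_2 - 02 - 31 - s_1, \qquad s_3 - 03 - 12 - s_2,\\
s_0 - 10 - 32 - s_2, \qquad s_3 - 13 - 20 - s_0, \qquad s_1 - 21 - 30 - s_0.
\end{gather*}
The twelve faces are the pentagons $(n_i, ij, s_j, lj, ik)$. They are the only circuits of length at most five. The alternating group $A_4$ acts on the indices, by rotations of $D$.

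Here is a Tait coloring $t_0$.
$$\begin{array}{c|ccc}
ij & \text{edge to } n_i & \text{edge to } s_j & \text{edge to } kl \\ \hline
01,\ 10,\ 23,\ 32 & 1 & 2 & 3 \\
02,\ 20,\ 13,\ 31 & 2 & 3 & 1 \\
03,\ 30,\ 12,\ 21 & 3 & 1 & 2
\end{array}$$
The group $A_4$ preserves $t_0$ up to renaming colors, and its elements of order three permute the colors cyclically. Looking at any one face, we see that the four $n_i$ have one sign and the other sixteen vertices have the other. We'll call the $n_i$ the \emph{minority} vertices of $t_0$. The edges colored $1$ and $2$ form the single circle
$$n_0,\, 01,\, s_1,\, 21,\, 30,\, s_0,\, 10,\, n_1,\, 13,\, 20,\, n_2,\, 23,\, s_3,\, 03,\, 12,\, s_2,\, 32,\, n_3,\, 31,\, 02,$$
so by symmetry each two colors form a single circle.

A \emph{class} will mean a Tait coloring up to renaming colors. It is classical that $\Tait(D)=60$ (see \cite{B1}), so there are ten classes. There are also ten regular tetrahedra inscribed in $D$. They are $\{n_0,n_1,n_2,n_3\}$, $\{s_0,s_1,s_2,s_3\}$, and
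\begin{equation}\label{eq:tetrahedra}
\begin{array}{llll}
\{n_0,32,13,21\}, & \{n_1,23,30,02\}, & \{n_2,31,03,10\}, & \{n_3,12,20,01\}, \\
\{s_0,23,31,12\}, & \{s_1,32,03,20\}, & \{s_2,13,30,01\}, & \{s_3,21,02,10\}.
\end{array}
\end{equation}
The symmetries of $D$, including reflections, permute these transitively. So every class is the image of the class of $t_0$ under a symmetry, and taking minority vertices is a bijection from classes to tetrahedra.

Choose one coloring in each class. By Proposition \ref{prop:reduction} and Corollary \ref{cor:rank}, evaluating \eqref{eq:coordinates} at these ten colorings identifies $M(D)$ with a submodule of
$$S^{10} = \bigoplus_T S\, e_T,$$
where $T$ runs over the tetrahedra and $e_T$ has degree $-3$. By \eqref{eq:pairing}, the pairing is the perfect pairing $\pairing{\sum g_T e_T}{\sum h_T e_T} = \sum_T \partial(g_T h_T)$. Define $\eps : S^{10} \to \F$ to be the sum of the ten constant terms.

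\begin{thm}\label{thm:dodecahedron}
We have $L(D) = S^{10}$ and $M(D) = \ker \eps$. Consequently $M(D) \cong R^{59} \oplus \m$, and
$$\qdim J^\flat(D) = 9q^{-3} + 20q^{-1} + 20q + 9q^3.$$
\end{thm}

With Proposition \ref{prop:equivalent}, this immediately gives:

\begin{cor}\label{cor:answers}
For the dodecahedron, $\dim J^\flat(D) = 58 < \Tait(D)$. The module $\ev{D}$ is not free, and the map $\ev{D} \otimes \ev{D} \to \ev{D \sqcup D}$ is not onto.
\end{cor}

We prove the two inclusions between $M(D)$ and $\ker\eps$ in the next two subsections.

\subsection{Colorings come in twos}
For any coloring which fits a pattern on $D$, the three Euler characteristics \eqref{eq:chi} are at most $1$. Call the pattern \emph{tight} if some coloring fits with all three equal to $1$. Their sum depends only on the pattern, so the same is then true of every coloring which fits.

\begin{prop}\label{prop:parity}
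Exactly two classes fit each tight pattern on $D$.
\end{prop}

\begin{cor}\label{cor:upper}
$M(D) \subset \ker\eps$.
\end{cor}
\begin{proof}
Write a foam $U$ in terms of $g$ and $P$, as in Proposition \ref{prop:reduction}. The constant term of $P(t)$ is $1$ if $P$ is tight and $t$ fits, and is $0$ otherwise. The constant term of $g((X_{t(e)})_e)$ doesn't depend on $t$. So $\eps(U)$ is either an empty sum or the sum of two equal terms. Finally, $\ker\eps$ is an $R$-submodule.
\end{proof}

To prove the proposition, fix a tight pattern. By symmetry we may assume that $t_0$ fits. Call an edge \emph{folded} if it forms a cycle of length one, so that its two ends lie in the same block. Since $D$ has girth five, a pair contains at most one folded edge and a quadruple at most three. Call a block \emph{full} if it has this many. The folded edges in a full block form a spanning tree of it. We'll need three lemmas.

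\begin{lem}\label{lem:count}
There are three quadruples and four pairs, and each pair contains one of the $n_i$. Moreover one of the following holds:
\begin{enumerate}
\item[(a)] exactly one block is not full, and every cycle has length at most two; or
\item[(b)] every block is full, one cycle has length three, and the rest have length at most two.
\end{enumerate}
\end{lem}
\begin{proof}
By the sign rule, either the four $n_i$ form a quadruple and $(p,r)=(0,5)$, or they lie in four different pairs and $(p,r)=(4,3)$. Adding up the three equations \eqref{eq:chi}, the number of cycles is $f=(3+3p+9r)/2$. There are $30$ edges, so at least $2f-30$ of them are folded.

In the first case $f=24$. This needs $18$ folded edges, and there is only room for $15$. In the second case $f=21$, so there are at least $12$ folded edges, and there is room for $13$. If there are $12$, the other $18$ edges form $9$ cycles, which gives (a). If there are $13$, the other $17$ form $8$ cycles, which gives (b).
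\end{proof}

A full pair has the form $\{n_i, ij\}$. Its edge lies on the two faces
$$(n_i, ij, s_j, lj, ik) \qquad \text{and} \qquad (n_i, ij, kl, s_l, il).$$
On each of these faces, the two edges flanking the folded edge have the same color, and are therefore joined. Call the vertex $ij$ \emph{good} if $\{n_i, ij\}$ is a full pair, and on both faces the two flanking edges form a cycle of length two. We name the remaining vertices of the two faces:
$$A(ij) = \{s_j, lj, ik\}, \qquad B(ij) = \{kl, s_l, il\}.$$

\begin{lem}\label{lem:three-good}
There are at least three good vertices.
\end{lem}
\begin{proof}
In case (a) at least three pairs are full, and each gives a good vertex. In case (b) all four pairs are full, and it's enough to show that the cycle of length three can't use joins from two different pairs.

If it did, one of its edges would connect those two pairs. By symmetry we may take them to be $\{n_0,01\}$ and $\{n_2,23\}$. The cycle then consists of the edges $03 - n_0$, $01 - 23$ and $n_2 - 21$. So $03$ and $21$ lie in one block, which must be a full quadruple, and they are connected by a path of length at most three avoiding the $n_i$. But their other neighbors are $s_3, 12$ and $s_1, 30$ respectively, and neither of the first two is adjacent to either of the last two.
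\end{proof}

\begin{lem}\label{lem:triples}
If $ij$ is good, then each of $A(ij)$ and $B(ij)$ is contained in a quadruple.
\end{lem}
\begin{proof}
We first claim that if a full quadruple contains two different neighbors of a vertex $x$, then it contains $x$. Otherwise, $x$ and the path of folded edges between the two neighbors form a circuit of length at most five. This must be a face, so the path has three edges and runs along that face. The four vertices of the quadruple have the same sign, so the first and last edges of the path have different colors. On the other hand, the joins of one color in a quadruple form a perfect matching of its vertices. So two folded edges with no common vertex have the same color. This contradiction proves the claim.

Now let $a - b - c$ be the path formed by $A(ij)$ or by $B(ij)$. Let $\alpha$ and $\beta$ be the colors of the edges $ab$ and $bc$. The flanking edges end at $a$ and $c$, and have the third color $\gamma$. Since $ij$ is good, $a$ and $c$ are linked by a join of color $\gamma$. Neither is a minority vertex, so their block $Q$ is a quadruple.

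Suppose $b \notin Q$. By the claim $Q$ isn't full, so we're in case (a), and all the other blocks are full. The three colors give the three perfect matchings of $Q$. Hence the $\alpha$-join at $a$ and the $\beta$-join at $c$ lead to the same vertex $x \in Q$. The edges $ab$ and $bc$ aren't folded, so they lie in cycles of length two. Following these cycles, we see that $b$ is linked by joins to the neighbors of $x$ along its edges of colors $\alpha$ and $\beta$. So the block of $b$ is a full quadruple containing two neighbors of $x$ but not $x$, contradicting the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:parity}]
Choose three good vertices. Using $A_4$, we may assume that one of them is $01$. We'll need the following triples.
$$\begin{array}{c|cc}
ij & A(ij) & B(ij) \\ \hline
01 & \{s_1,31,02\} & \{23,s_3,03\} \\
10 & \{s_0,20,13\} & \{32,s_2,12\} \\
12 & \{s_2,32,10\} & \{03,s_3,13\} \\
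13 & \{s_3,03,12\} & \{20,s_0,10\} \\
20 & \{s_0,30,21\} & \{13,s_3,23\} \\
21 & \{s_1,01,23\} & \{30,s_0,20\} \\
30 & \{s_0,10,32\} & \{21,s_1,31\}
\end{array}$$
By Lemma \ref{lem:triples}, the vertices $02$, $03$, $23$ and $31$ lie in quadruples, so they aren't good. Nor is $21$, because $01 \in A(21)$. Nor is $10$, because the four triples for $01$ and $10$ are disjoint, and there are only three quadruples. That leaves $12$, $13$, $20$, $30$ and $32$.

By symmetry, if $ij$ is good then any other good vertex is one of $jk$, $jl$, $ki$, $li$, $lk$. Applying this to $12$, $13$, $20$ and $30$, our three good vertices are one of
$$\{01,12,20\}, \quad \{01,13,30\}, \quad \{01,12,30\}, \quad \{01,13,32\}, \quad \{01,20,32\}.$$
The first is impossible, since $A(01)$, $A(12)$, $A(20)$ and $B(01)$ are disjoint. Each of the last three has the form $\{ab,bc,cd\}$ with $(a,b,c,d)$ an odd permutation, so they are equivalent under $A_4$. Two cases remain. In each, the six triples overlap so as to fill up the three quadruples, and this determines all the blocks.
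\begin{enumerate}
\item[(I)] For $\{01,12,30\}$ the quadruples are
$$\{21,s_1,31,02\}, \quad \{s_3,23,03,13\}, \quad \{s_2,32,10,s_0\},$$
and the pairs are $\{n_0,01\}$, $\{n_1,12\}$, $\{n_3,30\}$, $\{n_2,20\}$.
\item[(II)] For $\{01,13,30\}$ the quadruples are
$$\{21,s_1,31,02\}, \quad \{23,s_3,03,12\}, \quad \{20,s_0,10,32\},$$
and the pairs are $\{n_0,01\}$, $\{n_1,13\}$, $\{n_3,30\}$, $\{n_2,s_2\}$.
\end{enumerate}

By the sign rule, if a coloring $t$ fits then its four minority vertices consist of one from each pair. From the list \eqref{eq:tetrahedra}, exactly two tetrahedra have this form. One is $\{n_0,n_1,n_2,n_3\}$. The other is $\{n_3,12,20,01\}$ in case (I), and $\{s_2,13,30,01\}$ in case (II).

It remains to see that the second class really fits. If $t$ is in this class, then on each block its signs either all agree with those of $t_0$ or all disagree. On a connected set of vertices, the signs determine the colors of all incident edges up to renaming. So $t$ respects every join in a connected block. All the blocks above are connected, except for $\{n_2,s_2\}$ in case (II). That block isn't full, so we are in case (a), and each of its joins lies in a cycle of length two. The other join in such a cycle belongs to a connected block, so $t$ gives the two edges of the cycle the same color. Thus $t$ fits.
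\end{proof}

\subsection{There is no other obstruction}
Recall that to \emph{unzip} an edge is to delete it along with its two ends, and to splice together the two edges flanking it on each side. This is realized by a foam of degree $1$, over which a Tait coloring extends exactly when the two ends have opposite signs. Capping off a circle has degree $-2$. Collapsing a triangular face to a vertex, using a foam with one node, has degree $0$. Every coloring extends over a collapse, and the new vertex has the opposite sign to the three old ones. The cone on $K_4$ has degree $-3$.

\begin{lem}\label{lem:movie}
If two different tetrahedra $T$ and $T'$ share a vertex, then $e_T + e_{T'} \in M(D)$.
\end{lem}
\begin{proof}
Each vertex lies in exactly two tetrahedra, so by symmetry we may take the two containing $n_3$. We realize case (I) above by the following movie, which starts at $D$.
\begin{itemize}
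\item Unzip $n_0 - 01$. This turns $A(01)$ and $B(01)$ into triangular faces. Collapse them to vertices $a$ and $b$ respectively.
\item There is now a square face $(a,21,30,n_3)$. Unzip $a - 21$ and $30 - n_3$, and cap off the resulting circle.
\item In the square face $(b,13,n_1,12)$, unzip $b - 13$ and $n_1 - 12$, and cap off the circle.
\item Now $n_2$ and $20$ bound a bigon. Unzip the original edge $n_2 - 20$ and cap off the circle.
\item What's left is a $K_4$ with vertices $s_0,s_2,10,32$. Cone it off.
\end{itemize}
There are six unzips, three caps and a cone, so this foam $U$ has degree $-3$. No circle is ever born. Hence each Tait coloring of $D$ has at most one extension, and the bicolored surfaces of that extension are connected. Each has Euler characteristic at most $1$, and the sum is $3$. So $U(t)=1$ if $t$ extends, and $U(t)=0$ otherwise.

The coloring $t_0$ extends, since $a$ and $b$ acquire the same sign as the $n_i$. Any coloring which extends has opposite signs at the ends of $n_0 - 01$, $n_1 - 12$, $n_3 - 30$ and $n_2 - 20$, so it belongs to the class of $T$ or of $T'$. By Corollary \ref{cor:upper}, both classes must extend.
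\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dodecahedron}]
From the list \eqref{eq:tetrahedra}, any two tetrahedra are connected by a chain in which consecutive ones share a vertex. So by Lemma \ref{lem:movie}, $M(D)$ contains every $e_T+e_{T'}$. These span the part of $\ker\eps$ in degree $-3$.

Let $T = \{n_0,n_1,n_2,n_3\}$ and $T' \neq T$. The two classes partition the edges differently, so some two edges have the same color for $T'$ and different colors for $T$. Multiply $e_T+e_{T'}$ by the sum of dots on these two edges. The result is $\ell e_T$, for a nonzero linear form $\ell$. A rotation of order three in $A_4$ permutes the three nonzero linear forms cyclically, so $M(D)$ contains $\ell e_T$ for each of them. Adding more dots, it contains $g e_T$ whenever $g$ has no constant term. By symmetry the same holds for every tetrahedron. Together with Corollary \ref{cor:upper}, this proves $M(D) = \ker \eps$.

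Thus $S^{10}$ is a free lattice agreeing with $M(D)$ away from $\m$, so it is $L(D)$. It has an $R$-basis consisting of one $e_T$, the nine elements $e_T+e_{T'}$, and fifty elements of higher degree. The last $59$ lie in $\ker\eps$, and so $M(D) = \m e_T \oplus R^{59}$.

Finally, $\qdim J^\natural(D) = 10(q^{-3}+2q^{-1}+2q+q^3)$. On this space $\eps$ is the pairing with
$$v = \sum_T X_1^2X_2\, e_T,$$
which has degree $3$. So $\overline{M} = \ker\eps$ lacks one dimension in degree $-3$. Also $\overline{M}^\perp$ is spanned by $v$, which lies in $\overline{M}$. By \eqref{eq:subquotient}, we lose exactly one more dimension, in degree $3$.
\end{proof}

\subsection{Many dodecahedra}
Write $D^m$ for $m$ copies of $D$ side by side. We can't simply raise $58$ to the $m$-th power, since we've just seen that a disjoint union may bound foams which aren't combinations of products. Nevertheless the defect does accumulate.

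\begin{thm}\label{thm:many}
The dimension of $J^\flat(D^m)$ is at most the constant term of $(58+z+z^{-1})^m$. In particular, $\dim J^\flat(D^m) / \Tait(D^m) \to 0$ as $m \to \infty$.
\end{thm}
\begin{proof}
Let $V = J^\natural(D)$, so that $J^\natural(D^m) = V^{\otimes m}$. Call a linear map between tensor powers of $V$ \emph{realized} if it is a linear combination of maps induced by foams. Realized maps include the permutations of the factors, and are closed under composition, tensor product and taking homogeneous parts. The realized covectors are exactly the pairings with realized vectors, and $\dim J^\flat(D^m)$ is the rank of the pairing between realized vectors and realized covectors. In $V$ itself, the realized vectors are $\ker\eps$, and the realized covectors are those which vanish on $v$. In particular $\eps$ is realized.

Since $D$ is its own mirror image, bent cylinders realize a nondegenerate form $\beta : V \otimes V \to \F$ and its inverse copairing. So partial traces of realized maps are realized. If $x \in \ker\eps$ then $\beta(x,\cdot)$ is a realized covector, so $\beta(x,v)=0$. As $\beta$ is nondegenerate, it follows that $\beta(\cdot,v) = \eps$.

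Let $u$ be one of the $e_T$, and let $Y$ be the span of $u$ and $v$. We have $\pairing{u}{v}=1$ and $\pairing{u}{u}=\pairing{v}{v}=0$, so $V = Y \oplus Y^\perp$. Every vector in the $58$-dimensional space $Y^\perp$ is realized. Hence so is the projection onto $Y^\perp$, and so is the projection onto $Y$. It follows that
$$\dim J^\flat(D^m) = \sum_{j=0}^m \binom{m}{j} 58^{m-j} \rho_j,$$
where $\rho_j$ is the rank of the pairing between realized vectors and covectors of $Y^{\otimes j}$. We'll show that this pairing vanishes on vectors of nonzero degree. Then $\rho_j$ is at most the constant term of $(z+z^{-1})^j$, which gives the bound.

Suppose that $j \geq 1$, and that $\xi$ and $\eta$ are a homogeneous realized vector and covector of $Y^{\otimes j}$ with $\eta(\xi)=1$. The partial trace of $\xi\eta$ over all but one factor is a realized endomorphism of $Y$, of degree zero and trace one. Since $u$ and $v$ have different degrees, it is the projection onto one of them. So both of these projections are realized. Applying them to $\xi$ and $\eta$, we find a word $w$ in $u$ and $v$ such that both $w$ and its dual basis covector are realized. That covector is the pairing with the word $w'$ obtained by exchanging $u$ and $v$, so $w'$ is realized too.

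If $\deg \xi \neq 0$, then one of $w$ and $w'$ contains more $u$'s than $v$'s. Cancel each $v$ against a $u$ using $\beta$, and remove all but one of the remaining $u$'s using $\eps$. This shows that $u$ is realized, which is false, since $\eps(u)=1$.

Finally, our bound divided by $60^m$ is the probability that a lazy random walk on $\mathbb{Z}$ is back at the origin after $m$ steps. This tends to zero.
\end{proof}

The plane $Y$ is the image of a realized projection, yet it has no copy of the empty web as a summand. It is an unoriented cousin of the extra object which appears in the Karoubi envelope in \cite{MN}. We expect that the two projections in the proof are not actually realized. Then $\rho_j=0$ for all $j \geq 1$, which would give:

\begin{conj}
$\dim J^\flat(D^m) = 58^m$.
\end{conj}

\appendix
\section{How this compares with Kronheimer--Mrowka, Khovanov--Robert and Boozer}\label{sec:comparison}

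\subsection{Borrowed ingredients}
Neither of the local relations in \S\ref{sec:simplifying} is new. Cancelling nodes in pairs and cutting necks are the steps of Kronheimer and Mrowka's procedure for evaluating closed foams \cite[\S 8.3]{KM1}, and Khovanov and Robert established equivariant local relations and proved that state spaces are finitely generated. What we add is the analysis of the patterns which remain. The inequality $\dim J^\flat(D) \geq 58$, and the prediction that it is sharp, are in \cite{B1}. The upper bound is the new part of Theorem \ref{thm:dodecahedron}, along with the description of the module.

Khovanov and Robert proved that $\ev{\Gamma}$ becomes projective of rank $\Tait(\Gamma)$ once all three of the forms $X_i+X_j$ are inverted. Lemma \ref{lem:gram} needs only two of them inverted, and this is what improves codimension one to codimension two. Sorting colorings by their edges of one color is modeled on the decomposition of deformed instanton homology by $1$-sets in \cite{KM2}.

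\subsection{Other theories of the right size}
Khovanov and Robert also apply the universal construction over $\F[E_3]$, setting $E_1=E_2=0$. The resulting modules are free of rank $\Tait(\Gamma)$, but they aren't self-dual. For the dodecahedron, Theorem \ref{thm:dodecahedron} shows that the generator $e_T$ is replaced by $E_3 e_T$, so the graded rank is $9q^{-3}+20q^{-1}+20q+11q^3$. Kronheimer and Mrowka's $SU(3)$ instanton homology \cite{KM3} also has dimension $\Tait(\Gamma)$ on planar webs. In that theory the dots are not nilpotent, so it doesn't extend the evaluation which defines $J^\flat$.

\subsection{Instanton homology}
It is proved in \cite{KM2} that $\dim J^\sharp(\Gamma) \geq \Tait(\Gamma)$ for planar webs. So $J^\sharp(D)$ and $J^\flat(D)$ have different dimensions. Boozer had already shown in \cite{B2} that the two functors are different. We don't know whether $J^\sharp$ agrees with $J^\natural$ on planar webs, or whether $J^\flat$ is nonzero on every bridgeless planar web. Either statement would imply the four color theorem.

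\end{document}
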